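# Attention coresets from one rounding and one mean-value inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen (September 2026) proved that softmax attention has unweighted coresets of size $O(e^\rho(\sqrt{d_v}+\sqrt{d_k\log(1+\rho)})/\varepsilon)$, valid for all queries of norm at most $\rho$ and computable in randomised polynomial time. The proof uses chaining and repeated halving. We give a short proof of this bound that uses neither. We round a constant vector to a $0/1$ vector once, and bound the error at every real query by a single integral over complex queries. The term $d_k\log(1+\rho)$ arises as the logarithm of a volume ratio. We also prove the other terms of Cohen's main theorem and its algorithmic versions, with explicit constants and two improvements. No discrepancy theorem is used without proof.

## 1. Introduction

Fix $\rho\ge0$ and $0<\varepsilon\le1$. Let keys $k_1,\dots,k_n\in\mathbb R^{d_k}$ and values $v_1,\dots,v_n\in\mathbb R^{d_v}$ satisfy
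$$\sum_i k_i=0,\qquad \|k_i\|\le1,\qquad \|v_i\|\le1 .$$
For $S\subseteq[n]$ put
$$A_S(q)=\sum_{i\in S}e^{q\cdot k_i}v_i,\qquad B_S(q)=\sum_{i\in S}e^{q\cdot k_i},\qquad \operatorname{Attn}_S(q)=\frac{A_S(q)}{B_S(q)},$$
and omit the subscript when $S=[n]$. A nonempty set $S$ is an *$\varepsilon$-coreset* if $\|\operatorname{Attn}_S(q)-\operatorname{Attn}(q)\|\le\varepsilon$ for all $q\in\mathbb R^{d_k}$ with $\|q\|\le\rho$.

Let $f_{\rm T}(D)$ be any number such that every finite $P\subset\mathbb R^D$ has signs $\sigma_p=\pm1$ with
$$\sup_{y\in\mathbb R^D}\Big|\sum_{p\in P}\sigma_p\,e^{-\|y-p\|^2}\Big|\le f_{\rm T}(D).\tag{1}$$
Tai [T] proved that a finite such number exists. As in [C], running times are in the real-RAM model, and $\omega$ is the matrix multiplication exponent.

### Previous results

For $d_k=d_v=d$, Liberty, Andoni and Kleiner [LAK] proved that coresets of size $O(\sqrt d\,e^\rho\rho^{1/2+o(1)}/\varepsilon)$ exist. They also proved a lower bound $\Omega(\sqrt d\,e^\rho/\varepsilon)$ in a range of parameters. The best known upper bound is Cohen's main theorem [C, Theorem 1.1]: there is an $\varepsilon$-coreset of size
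$$O\left(\min\left\{n,\ \frac{e^\rho\big(\sqrt{d_v}+\sqrt{d_k\log(1+\rho)}\big)}{\varepsilon},\ \frac{e^{2\rho}}{\varepsilon^2},\ \frac{Fe^\rho}{\varepsilon}\right\}\right),\tag{2}$$
where $F=7\sqrt{d_v}\,e^{d_v/4}\big(f_{\rm T}(d_k+1+2d_v)+1\big)$.

The second term is the principal one, and [C, Theorem 1.2] gives three randomised algorithms for it. Its proof builds on the chaining method of Bozzai and Rothvoss [BR]. I know of no other proof of (2). The related results in [KSHZK, Ch1, Ch2] give guarantees for each fixed query, not for all queries at once.

### What is new

For $0<\delta<1$ put
$$\Delta_\delta=e^{\rho+1}\sqrt{2d_k\log(1+\rho)+(d_v+1)\log2+\log(1/\delta)} .$$

**Theorem 1.**

**(a)** In time $O(n^{\omega+1}+n^2(d_k+d_v))$ one can sample a set of size at most $6\Delta_\delta/\varepsilon$ that is an $\varepsilon$-coreset with probability at least $1-\delta$.

**(b)** There is an $\varepsilon$-coreset of size at most $24e^{2\rho+2}/\varepsilon^2$.

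**(c)** For every $D\ge d_k+d_v+1$ there is an $\varepsilon$-coreset of size at most $36e^{\rho+9/4}\sqrt{d_v}\,f_{\rm T}(D)/\varepsilon$.

**(d)** In time $O(nd_k)+\operatorname{poly}(e^\rho/\varepsilon,d_k,d_v)$ one can sample a set of size at most $12\Delta_{1/4}/\varepsilon$ that is an $\varepsilon$-coreset with probability at least $1/2$.

To obtain (2), take the smallest of $[n]$ and the coresets in (a)–(c), with $\delta=1/2$ and $D=d_k+1+2d_v$. Parts (a) and (d) imply all three parts of [C, Theorem 1.2]. There are two improvements: the factor $e^{d_v/4}$ in $F$ disappears, and the term $\sqrt{\log(\log n/\delta)}$ in [C, Theorem 1.2(b)] becomes $\sqrt{\log(1/\delta)}$. The order of the principal term is unchanged.

The main contribution is the simpler proof.

| Task | In [C] | Here |
|---|---|---|
| Control all queries | Lipschitz estimate, covering numbers, entropy integrals, Dudley's inequality | Jensen's inequality and a volume ratio |
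| Prove existence | Truncated features, a convex body, Borell–TIS, Banaszczyk's theorem | Follows from the algorithm |
| Compute the subset | Repeated halving by the Gram–Schmidt walk, rejection sampling, a key-sum invariant, conditional error bounds | One run of the walk |
| Fixed dimension | A two-coordinate encoding of each value coordinate, and rebalancing of Tai's colouring | A logarithm of each value coordinate, with no rebalancing |

The principal bound (a) is proved in Sections 2 and 3, and the other parts in Section 4. We use two known results that [C] also cites: the Gram–Schmidt walk and the finiteness of $f_{\rm T}$. Section 5 gives short, complete proofs of both.

**Borrowed ideas.** The feature map is standard [KL, KSHZK, C], and the treatment of the denominator follows [LAK]. Bounding a random analytic function by its mean values is a classical device; see [HKPV] for background. The Gaussian averaging in Lemma 4 is as in [HKZ]. Part (b) is the usual Hilbert-space sampling argument, as in [C]. Lifting to a sphere in (c) and sampling before balancing in (d) also come from [C].

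## 2. Reduction to one linear error

Put $R=\rho+1$, $m=d_v+1$ and $w_i=(v_i,1)/\sqrt2\in\mathbb R^m$, so that $\|w_i\|\le1$. For $c\in\mathbb R^n$ and $z\in\mathbb C^{d_k}$ define
$$\Phi_c(z)=\sum_i c_i\,e^{z\cdot k_i}w_i,\qquad N(c)=\max_{q\in\mathbb R^{d_k},\ \|q\|\le\rho}\|\Phi_c(q)\| .$$
The dot product is bilinear, and all norms are Euclidean. The function $N$ is a seminorm. Write $\mathbf 1_S$ for the indicator vector of $S$, and $\mathbf 1=\mathbf 1_{[n]}$.

**Lemma 2.** If $s>0$ and $N(\mathbf 1_S-\frac sn\mathbf 1)\le\varepsilon s/4$, then $S$ is an $\varepsilon$-coreset and $|S|\le3s/2$.

*Proof.* Fix $q$ with $\|q\|\le\rho$. Put $a=A_S(q)-\frac snA(q)$ and $b=B_S(q)-\frac snB(q)$. By hypothesis, $(a,b)/\sqrt2$ has norm at most $\varepsilon s/4$, so $\|a\|+|b|\le\varepsilon s/2$.

Since $B(q)\ge\sum_i(1+q\cdot k_i)=n$, we have $B_S(q)\ge s-|b|\ge s/2$. Also $\|\operatorname{Attn}(q)\|\le1$, because it is a convex combination of the values. Hence
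$$\|\operatorname{Attn}_S(q)-\operatorname{Attn}(q)\|=\frac{\|a-b\operatorname{Attn}(q)\|}{B_S(q)}\le\varepsilon .$$
Taking $q=0$ gives $|S|=s+b\le3s/2$. ∎

**Features.** For a complex vector $z$, let $\psi(z)=(z^\alpha/\sqrt{\alpha!})_\alpha$, where $\alpha$ runs over all multi-indices. The exponential series gives
$$\psi(z)\cdot\psi(y)=e^{z\cdot y},\qquad \|\psi(z)\|=e^{\|z\|^2/2}.$$
So the real vectors
$$x_i=e^{-R/2}\,\psi(\sqrt R\,k_i)\otimes w_i$$
have norm at most $1$, and their Gram matrix is $\langle x_i,x_j\rangle=e^{R(k_i\cdot k_j-1)}\,w_i\cdot w_j$.

Given $z\in\mathbb C^{d_k}$ with $\|z\|\le R$ and $u\in\mathbb C^m$, let $t$ be the real part of $e^{R/2}\psi(z/\sqrt R)\otimes\bar u$. Then, for all $c\in\mathbb R^n$,
$$\operatorname{Re}\big(\bar u\cdot\Phi_c(z)\big)=\Big\langle t,\sum_ic_ix_i\Big\rangle,\qquad\text{and}\qquad\|t\|\le e^R\|u\|.\tag{3}$$

## 3. The principal bound

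The following lemma is the guarantee of the Gram–Schmidt walk of Bansal, Dadush, Garg and Lovett [BDGL], with the constant of Harshaw, Sävje, Spielman and Zhang [HSSZ]. It is proved in Section 5.1. The walk may start at any fractional point, which is why we need no halving.

**Lemma 3.** Let $x_1,\dots,x_n$ be any vectors of norm at most $1$ in a real Hilbert space, and let $\theta\in[0,1]$. From their Gram matrix one can sample, in time $O(n^{\omega+1})$, a set $S\subseteq[n]$ such that for all $t$,
$$\mathbb E\exp\Big\langle t,\ \sum_{i\in S}x_i-\theta\sum_{i=1}^nx_i\Big\rangle\le e^{\|t\|^2/8}.$$

The next lemma replaces chaining.

**Lemma 4.** Let $I\subseteq[n]$, and let $S\subseteq I$ be obtained by applying Lemma 3 to the features $(x_i)_{i\in I}$. Then $N(\mathbf 1_S-\theta\mathbf 1_I)\le\Delta_\delta$ with probability at least $1-\delta$.

*Proof.* Put $c=\mathbf 1_S-\theta\mathbf 1_I$ and $X(z)=e^{-R}\Phi_c(z)$, viewed as a vector in $\mathbb C^m=\mathbb R^{2m}$. Let $\mathcal B_r$ be the ball of radius $r$ about $0$ in $\mathbb C^{d_k}$.

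*One query.* Fix $z\in\mathcal B_R$. By (3) and Lemma 3, $\mathbb E\,e^{\langle u,X(z)\rangle}\le e^{\|u\|^2/8}$ for all $u\in\mathbb R^{2m}$. If $g$ is an independent standard Gaussian vector in $\mathbb R^{2m}$, then
$$\mathbb E\,e^{\|X(z)\|^2}=\mathbb E\,e^{\sqrt2\langle g,X(z)\rangle}\le\mathbb E\,e^{\|g\|^2/4}=2^m.\tag{4}$$

*All queries.* The ball $\mathcal B_1$ is invariant under multiplication by complex scalars of modulus one. Hence $(z\cdot k_i)^j$ has average $0$ on $\mathcal B_1$ for every $j\ge1$, and $e^{z\cdot k_i}$ has average $1$. It follows that $X(q)$ is the average of $X$ over $q+\mathcal B_1$.

If $\|q\|\le\rho$, then $q+\mathcal B_1\subseteq\mathcal B_R$. Jensen's inequality for the convex function $e^{\|\cdot\|^2}$ therefore gives
$$e^{\|X(q)\|^2}\le\frac1{\operatorname{vol}\mathcal B_1}\int_{q+\mathcal B_1}e^{\|X(z)\|^2}\,dz\le\frac1{\operatorname{vol}\mathcal B_1}\int_{\mathcal B_R}e^{\|X(z)\|^2}\,dz .$$
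The right side does not depend on $q$. Maximise over $q$, take expectations and use (4):
$$\mathbb E\exp\big(e^{-2R}N(c)^2\big)\le\frac{\operatorname{vol}\mathcal B_R}{\operatorname{vol}\mathcal B_1}\,2^m=(1+\rho)^{2d_k}\,2^{d_v+1}.$$
Markov's inequality finishes the proof. ∎

**Proof of Theorem 1(a).** Put $s=4\Delta_\delta/\varepsilon$. If $s\ge n$, output $[n]$. Otherwise form the Gram matrix, in time $O(n^2(d_k+d_v))$, and apply Lemma 3 with $\theta=s/n$. By Lemmas 4 and 2, with probability at least $1-\delta$ the result is an $\varepsilon$-coreset of size at most $3s/2=6\Delta_\delta/\varepsilon$. If the result is larger than this, output $\{1\}$ instead, so that the size bound always holds. ∎

## 4. The remaining parts

**Proof of Theorem 1(b).** By (3), $N(c)\le e^R\|\sum_ic_ix_i\|$. For $0<s\le n$, put each index in $S$ independently with probability $s/n$. The coordinates of $\mathbf 1_S-\frac sn\mathbf 1$ are independent, with mean $0$ and variance at most $s/n$. Thus
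$$\mathbb E\,N\big(\mathbf 1_S-\tfrac sn\mathbf 1\big)^2\le e^{2R}s.\tag{5}$$
Take $s=16e^{2R}/\varepsilon^2$; if this exceeds $n$, use $[n]$. By (5), some $S$ has $N(\mathbf 1_S-\frac sn\mathbf 1)\le e^R\sqrt s=\varepsilon s/4$, and Lemma 2 applies. ∎

**Proof of Theorem 1(c).** Let $\ell_i\in\mathbb R^{d_v}$ have coordinates $\log(1+v_{ij}/2)$. Then $\|\ell_i\|\le1$, because $|\log(1+r/2)|\le|r|$ for $|r|\le1$. For $\|q\|\le\rho$ and $u\in\mathbb R^{d_v}$ with $\|u\|\le1$, define
$$p_i=\big(\sqrt{R/2}\,k_i,\ \ell_i,\ r_i\big),\qquad y=\big(q/\sqrt{2R},\ u/2,\ 0\big),$$
where $r_i\in\mathbb R$ is chosen so that $\|p_i\|^2=R/2+1$. Pad these points with zeros so that they lie in $\mathbb R^D$. Then $\|y\|^2\le R/2+1/4$, and
$$e^{q\cdot k_i+u\cdot\ell_i}=e^{2y\cdot p_i}=e^{\|y\|^2+R/2+1}\,e^{-\|y-p_i\|^2}.$$

Inequality (1) also holds for lists with repetitions: first cancel equal points in pairs with opposite signs. So every $I\subseteq[n]$ has signs $\sigma_i$ such that, for all $q$ and $u$ as above,
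$$\Big|\sum_{i\in I}\sigma_ie^{q\cdot k_i+u\cdot\ell_i}\Big|\le G:=e^{R+5/4}f_{\rm T}(D).$$
Take $u=0$, and then take $u$ to be the $j$th basis vector. Since $v_{ij}=2(e^{\ell_{ij}}-1)$, we get $|\sum_{i\in I}\sigma_ie^{q\cdot k_i}v_{ij}|\le4G$. Extending $\sigma$ by zero outside $I$, we conclude that
$$N(\sigma)\le G\sqrt{(16d_v+1)/2}\le\Gamma:=3\sqrt{d_v}\,G .$$

Because $f_{\rm T}$ is defined through signs, this part uses the usual halving. Let $S_0=[n]$, and let $S_{j+1}$ be the positive class of such a signing $\sigma$ of $S_j$. Then $\mathbf 1_{S_{j+1}}=(\mathbf 1_{S_j}+\sigma)/2$, so induction gives $N(\mathbf 1_{S_j}-2^{-j}\mathbf 1)\le\Gamma$.

If $n<4\Gamma/\varepsilon$, use $[n]$. Otherwise choose $j\ge0$ with $4\Gamma/\varepsilon\le2^{-j}n<8\Gamma/\varepsilon$. By Lemma 2, $S_j$ is an $\varepsilon$-coreset of size at most $12\Gamma/\varepsilon$. ∎

**Proof of Theorem 1(d).** Put $s_0=\min\{n,256e^{2R}/\varepsilon^2\}$ and $s=\min\{s_0,8\Delta_{1/4}/\varepsilon\}$. Put each index in $I$ independently with probability $s_0/n$. Then obtain $S\subseteq I$ from Lemma 3 with $\theta=s/s_0$. Each of the bounds
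$$N\big(\mathbf 1_I-\tfrac{s_0}n\mathbf 1\big)\le\varepsilon s_0/8,\qquad N\big(\mathbf 1_S-\tfrac s{s_0}\mathbf 1_I\big)\le\varepsilon s/8$$
holds with probability at least $3/4$. The first follows from (5) and Markov's inequality, and the second from Lemma 4. (If $s_0=n$ or $s=s_0$, the corresponding left side is zero.)

When both bounds hold, the triangle inequality gives $N(\mathbf 1_S-\frac sn\mathbf 1)\le\varepsilon s/4$. Lemma 2 then shows that $S$ is an $\varepsilon$-coreset, that $|S|\le3s/2$, and that $|I|\le3s_0/2$. If either size bound fails, stop at once and output $\{1\}$. The walk thus runs on $O(e^{2\rho}/\varepsilon^2)$ vectors, which gives the stated time. ∎

## 5. Proofs of the two known tools

### 5.1 The Gram–Schmidt walk (Lemma 3)

The algorithm and the orthogonal decomposition below are from [BDGL], and the sums $L_i$ follow [HSSZ]. We organise the analysis around a single supermartingale.

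**The walk.** Maintain $a\in[0,1]^n$, starting from $\theta\mathbf 1$. Call $i$ *alive* if $0<a_i<1$, and *dead* otherwise. While some index is alive, perform step $j=1,2,\dots$ as follows.

1. Let the *pivot* $p=p(j)$ be the least alive index. Let $P_j$ be the orthogonal projection onto the span of $\{x_i: i\text{ alive},\ i\ne p\}$.
2. Find $u\in\mathbb R^n$, supported on the alive indices, with $u_p=1$ and $\sum_iu_ix_i=x_p-P_jx_p$.
3. Move $a$ to an endpoint $a+\eta u$ of the segment $(a+\mathbb Ru)\cap[0,1]^n$. Choose between the two endpoints at random so that $\mathbb E\eta=0$.

Each step kills an index, and dead coordinates never move. So after at most $n$ steps $a=\mathbf 1_S$ for some $S$. Finding $u$ means solving the normal equations, whose coefficients are entries of the Gram matrix. This takes time $O(n^\omega)$ per step.

**Orthogonality.** Let $P_0$ be the identity. The set of alive non-pivot indices only shrinks, so the operators $Q_j=P_{j-1}-P_j$ project onto mutually orthogonal subspaces.

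Fix $t$, and put $Y=\langle t,\sum_i(a_i-\theta)x_i\rangle$. Give each index two counters $h_i$ and $L_i$, initially $0$. Just before the move in step $j$, add $\gamma=\langle t,Q_jx_p\rangle$ to $h_p$ and add $|\gamma|$ to $L_p$. Thus $|h_i|\le L_i$ always.

If $p$ first became the pivot at step $b$, then $P_{b-1}x_p=x_p$. The increments of $h_p$ therefore telescope to $h_p=\langle t,x_p-P_jx_p\rangle$, and the move in step $j$ changes $Y$ by $\eta h_p$. By Cauchy–Schwarz and $\sum_j\|Q_jx_i\|^2\le1$,
$$\sum_iL_i^2\le\sum_i\Big(\sum_{j:\,p(j)=i}\|Q_jt\|\,\|Q_jx_i\|\Big)^2\le\sum_j\|Q_jt\|^2\le\|t\|^2.\tag{6}$$

**The supermartingale.** For $y\in[0,1]$ let
$$\Lambda(y,h)=\log(1-y+ye^h)-yh .$$
This vanishes when $h=0$ or $y\in\{0,1\}$. As in Hoeffding's lemma, $\partial_h\Lambda(y,0)=0$ and $\partial_h^2\Lambda=\mu(1-\mu)\in[0,\frac14]$, where $\mu=ye^h/(1-y+ye^h)$. Hence $|\partial_h\Lambda|\le|h|/4$. Define
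$$M=\exp\Big(Y+\sum_i\big[\Lambda(a_i,h_i)-L_i^2/8\big]\Big).$$

Updating the counters does not increase $M$, because $\Lambda(a_p,h_p)$ grows by at most
$$\int_0^{|\gamma|}\frac{L_p+r}4\,dr=\frac{(L_p+|\gamma|)^2-L_p^2}8 .$$

Moving $a$ preserves $M$ in conditional expectation. Indeed, for $i\ne p$ the term $\Lambda(a_i,h_i)$ is zero before and after the move: if $i<p$ then $i$ is dead, and if $i>p$ then $h_i=0$. So $M$ depends on $\eta$ only through the factor
$$e^{\eta h_p+\Lambda(a_p+\eta,\,h_p)}=e^{-a_ph_p}\big(1+(a_p+\eta)(e^{h_p}-1)\big).$$
This is affine in $\eta$, and $\eta$ has conditional mean zero.

Initially $M=1$, so at the end $\mathbb EM\le1$. At the end every index is dead, so (6) gives $M\ge e^{Y-\|t\|^2/8}$. Hence $\mathbb Ee^Y\le e^{\|t\|^2/8}$. ∎

### 5.2 Tai's constant is finite

As in [T], we tile $\mathbb R^D$ by cubes and sign the points of each cube separately. Within a cube we weight the Taylor coefficients, in the spirit of [KL].

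Use a grid of side $1/(2\sqrt D)$. Write the points in the cube with centre $b$ as $b+r_i$, so that $\|r_i\|\le1/4$. The vectors $\phi_i=e^{-1/2-\|r_i\|^2}\psi(4r_i)$ have norm at most $1$. Apply Lemma 3 to them with $\theta=1/2$, and put $\sigma=2\cdot\mathbf 1_S-\mathbf 1$ and $Z=\sum_i\sigma_i\phi_i$.

Every coordinate of $Z$ satisfies $\mathbb E\cosh(\lambda Z_\alpha)\le e^{\lambda^2/2}$. Letting $\lambda\to0$ gives $\mathbb EZ_\alpha^2\le1$. So some choice of signs has
$$\sum_\alpha4^{-|\alpha|}Z_\alpha^2\le\sum_\alpha4^{-|\alpha|}=(4/3)^D.$$
For these signs and every $y\in\mathbb R^D$, Cauchy–Schwarz gives
$$\Big|\sum_i\sigma_ie^{-\|y-b-r_i\|^2}\Big|=e^{1/2-\|y-b\|^2}\Big|\sum_\alpha\psi_\alpha(y-b)\,2^{-|\alpha|}Z_\alpha\Big|\le\sqrt e\,(4/3)^{D/2}\,e^{-\|y-b\|^2/2}.$$

Now sum over the centres $b$. The sum $\sum_be^{-\|y-b\|^2/2}$ is a product of $D$ one-dimensional sums. Comparison with an integral bounds each of them by $1+2\sqrt{2\pi D}$, uniformly in $y$. Thus (1) holds with a finite constant. ∎
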